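\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Mbar}{\overline{\mathbf{M}}}
\newcommand{\Mpre}{\mathbf{M}^{\mathrm{pre}}}
\newcommand{\Mred}{\R\overline{\mathbf{M}}^{\mathrm{red}}}
\newcommand{\prder}{\mathrm{pr}_{\mathrm{der}}}

\begin{document}

\title{\textbf{Gluing of curves, determinants, and the reduced obstruction
theory for stable maps to a $K3$-surface}}
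\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a complex projective $K3$-surface and $\beta\neq 0$ a curve class.
Sch\"urg, To\"en and Vezzosi used the determinant of perfect complexes to
define a \emph{reduced} derived stack $\Mred_{g,n}(S;\beta)$ of stable maps.
Their main theorem says that it is quasi-smooth, and that its deformation and
obstruction spaces are the reduced ones of
Okounkov-Maulik-Pandharipande-Thomas. We give a short proof of both
assertions, for all $g$ and $n$. We glue a smooth hyperplane section of $S$ to
the given stable map, and read off the effect of the determinant on
obstruction spaces from an identity between K\"ahler differentials at the new
node. The proof needs no Atiyah classes, traces of perfect complexes, Chern
classes or deformations of $S$.
\end{abstract}

\tableofcontents

\section*{Introduction}

The Gromov-Witten invariants of a $K3$-surface $S$ vanish in every curve class
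$\beta\neq0$, because the holomorphic $2$-form $\sigma$ of $S$ defines a
nonzero linear form on the obstruction space of each stable map $f:C\to S$.
Curves on $S$ are therefore counted with the \emph{reduced} theory of
Okounkov-Maulik-Pandharipande-Thomas (\cite{op,mp,mpt}, O-M-P-T for short),
whose obstruction spaces are the kernels of these forms.

Sch\"urg, To\"en and Vezzosi \cite{stv} found a derived stack behind this
theory. They map the derived stack of stable maps to the derived Picard stack
of $S$ by $f\mapsto\det\R f_*\OO_C$, project to the purely derived factor of
the latter, and take the fiber. Their main theorem \cite[Thm.~4.8 and
Thm.~4.11]{stv} states that this fiber is quasi-smooth and has the deformation
and obstruction spaces of O-M-P-T. The purpose of this paper is to give a
simpler proof of that theorem (Theorem \ref{main} below). Everything depends
on one linear form, the map
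$$\lambda_f:H^1(C,f^*T_S)\longrightarrow H^2(S,\OO_S)\simeq\C$$
induced by the determinant. One has to show that it is nonzero and has the
same kernel as the form defined by $\sigma$.

\medskip
\noindent\textbf{The earlier proof.} In \cite{stv} the tangent map of the
determinant is identified with Illusie's trace, and that of
$f\mapsto\R f_*\OO_C$ is expressed through Atiyah classes. The action of the
derived automorphism group of $S$ then shows that, on classes coming from
$H^1(S,T_S)$, the form $\lambda_f$ is contraction with $c_1(\R f_*\OO_C)$.
This gives quasi-smoothness. The comparison with O-M-P-T is a separate
argument. It is reduced, by Grothendieck duality for $f$, to the commutativity
of a diagram, which the version of June 2011 leaves to the reader.

\medskip
\noindent\textbf{A proof by gluing.} We determine $\lambda_f$ without
computing either of these tangent maps. By Serre duality, $\lambda_f$ is a
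section $\theta_f$ of $f^*\Omega^1_S\otimes\omega_C$, so it is known once we
know its value at each smooth point $p\in C$. Attach to $C$ at $p$ a smooth
curve $D\subset S$ passing through $f(p)$. The determinant is multiplicative,
so the linear form of the glued map is the sum of those of $C$ and $D$. This
sum must kill the obstruction to smoothing the new node, and the resulting
relation expresses the value of $\theta_f(p)$ on the tangent line of $D$ in
terms of $\theta_D$. But $\theta_D$ is a section of a trivial line bundle, so
it is just a constant. Two choices of $D$ then show that $\lambda_f$ is a
nonzero multiple of the form of O-M-P-T, which gives both halves of the
theorem at once. Multiple covers, contracted components and marked points need
no separate treatment.

\medskip
\noindent\textbf{Related work.} Kool and Thomas \cite{kt} construct a reduced
obstruction theory, with values in the truncated cotangent complex, from an
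algebraic twistor family and Bloch's results on de Rham cycle classes; their
construction is not a derived one. Pridham \cite{pr} obtains reduced theories
by realizing the semiregularity map of Buchweitz and Flenner \cite{bufl} as a
tangent map, using cyclic homology. Kiem and Li \cite{kl} use the form defined
by $\sigma$ directly, as a cosection of the obstruction sheaf. These methods
apply to many more targets than ours, which is specific to the theorem of
\cite{stv}.

The constructions recalled in \S\S\ref{detmap}--\ref{reduced} are those of
\cite{stv}, and the ingredients of our argument also have precedents. Lemma
\ref{embedded} is a derived form of the classical fact that the
Kodaira-Spencer semiregularity map $H^1(D,N_D)\to H^2(S,\OO_S)$ is onto when
$H^2(S,\OO_S(D))=0$ (see \cite[\S1]{kt}). That the obstruction to smoothing a
node involves the derivative of one branch and a simple pole on the other is
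familiar from the study of contracted components; see Zinger \cite{zin},
Rezaee and Swaminathan \cite{rs}, and the references in the latter. Attaching
auxiliary curves in chosen directions is a standard tool for rational curves,
as in \cite{ghs}. What we believe to be new is the use of these ideas to
determine $\lambda_f$.

\medskip
\noindent\textbf{Description of contents.} In \S\ref{setup} we define the
objects that appear in the theorem. The argument itself is in \S\ref{gluing},
and the theorem is stated and deduced in \S\ref{final}.

\medskip
\noindent\textbf{Notations.} We work over $\C$, with derived stacks as in
\cite{hagII} and cohomological gradings. Fiber products are derived.
Throughout, $S$ is a smooth projective $K3$-surface and $\sigma$ is a fixed
nowhere vanishing $2$-form on it. We use $\sigma$ to identify $H^0(S,K_S)$ and
its dual $H^2(S,\OO_S)$ with $\C$. A prestable curve $C$ is connected,
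projective and nodal. We write $\Omega^1_C$ for its sheaf of K\"ahler
differentials, $\T_C=\R\underline{\mathrm{Hom}}(\Omega^1_C,\OO_C)$ for its
tangent complex, $\omega_C$ for its dualizing line bundle, and
$\int_C:H^1(C,\omega_C)\to\C$ for the residue map. Serre duality on $C$ is
used in the form
\begin{equation}\label{serre}
\mathrm{Ext}^i(\mathcal{G},\OO_C)^\vee\simeq
H^{1-i}(C,\mathcal{G}\otimes\omega_C),
\end{equation}
which is natural in the coherent sheaf $\mathcal{G}$.

\section{The reduced derived stack and the reduced spaces}\label{setup}

This section recalls the reduced derived stack of \cite{stv} and the reduced
spaces of O-M-P-T, together with the standard deformation theory that we use.

\subsection{Obstruction classes as deformations}

Put
$$\B:=\R\mathrm{Spec}\,\mathrm{Sym}(H^0(S,K_S)[1])
=\R\mathrm{Spec}(\C\oplus\C[1]).$$
Its truncation is a reduced point $0$, and $\T_0\B=H^2(S,\OO_S)[-1]$. Let $x$
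be a complex point of a derived Artin stack $F$. By the definition of the
cotangent complex (\cite[\S1.4.1]{hagII}), $H^1(\T_xF)$ is the set of homotopy
classes of pointed maps $(\B,0)\to(F,x)$, and tangent maps act on it by
composition. We need two cases of this, both for mapping stacks.
\begin{itemize}
\item Let $f:X\to S$ be a map from a projective scheme. A class
$\xi\in H^1(X,f^*T_S)$ amounts to an extension of $f$ to a map
$$f_\xi:X\times\B\longrightarrow S\times\B$$
over $\B$. This is compatible with restriction to closed subschemes of $X$,
and $f_0=f\times\mathrm{id}$.
\item The derived Picard stack $\R\Pic(S)$ has tangent complex
$\R\Gamma(S,\OO_S)[1]$ at every point. So a line bundle $\LL$ on $S\times\B$
has a class $\kappa(\LL)\in H^2(S,\OO_S)$, which is zero if $\LL$ is pulled
back from $S$. The map $\LL\mapsto(\LL|_S,\kappa(\LL))$ is an isomorphism of
groups
\begin{equation}\label{pic}
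\mathrm{Pic}(S\times\B)\simeq\mathrm{Pic}(S)\oplus H^2(S,\OO_S).
\end{equation}
\end{itemize}

\subsection{Prestable maps and their determinants}\label{detmap}

Let $\Mpre_{g,n}$ be the smooth stack of $n$-pointed prestable curves of genus
$g$. The derived stack $\R\Mpre_{g,n}(S)$ is the relative derived mapping
stack from the universal curve to $S$. It is locally of finite presentation,
and stable maps of class $\beta$ form an open Deligne-Mumford substack
$\R\Mbar_{g,n}(S;\beta)$ (\cite[\S4.3]{seattle}). The tangent complex at
$f:(C;x_1,\dots,x_n)\to S$ is
$$\T_f=\R\Gamma\big(C,\mathrm{Cone}(\T_C(-\textstyle\sum x_i)\to f^*T_S)\big)$$
(compare \cite[Thm.~5.4.8]{cfk}). By (\ref{serre}), the groups
$\mathrm{Ext}^i(\Omega^1_C(\sum x_j),\OO_C)$ vanish for $i\geq2$. Hence
$H^i(\T_f)=0$ for $i\geq2$, and there is an exact sequence
\begin{equation}\label{ob}
\mathrm{Ext}^1(\Omega^1_C(\textstyle\sum x_i),\OO_C)\longrightarrow
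H^1(C,f^*T_S)\longrightarrow H^1(\T_f)\longrightarrow0.
\end{equation}
The first arrow is induced by $df:f^*\Omega^1_S\to\Omega^1_C$. The second
sends $\xi$ to the class $\overline{\xi}$ of the family $f_\xi$. If $f$ is
stable, then also $H^i(\T_f)=0$ for $i<0$.

The determinant $\det:\Perf\to\Pic$, from the derived stack of perfect
complexes to that of line bundles, is by definition the composite
$$\Perf\longrightarrow K(\Perf)\simeq K(\mathbf{Vect})\longrightarrow\Pic,$$
where $K$ is connective Waldhausen $K$-theory and the last arrow is the loop
map induced by the top exterior power (\cite[\S3.1]{stv},
\cite[Thm.~3.9]{hel}). We use only three properties, all built into this
definition: $\det$ commutes with pullback, $\det L\simeq L$ for a line bundle
$L$, and
\begin{equation}\label{mult}
\det E\simeq\det E'\otimes\det E''
\quad\text{for every exact triangle }E'\to E\to E''.
\end{equation}

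Let $\pi:\mathcal{C}\to T$ be a family of prestable curves over a derived
scheme, let $F:\mathcal{C}\to S$ be a map, and let $\Delta\subset S\times S$
be the diagonal. The complex
$$\R(F,\pi)_*\OO_{\mathcal{C}}\simeq
\R(\mathrm{id}_S\times\pi)_*\,\mathbb{L}(\mathrm{id}_S\times F)^*\OO_\Delta$$
on $S\times T$ is perfect, because $\OO_\Delta$ is perfect and $\pi$ is flat,
proper and finitely presented. Its formation commutes with base change in $T$.
Taking its determinant therefore defines a morphism
$$\delta:\R\Mpre_{g,n}(S)\longrightarrow\R\Pic(S).$$

\subsection{The reduced derived stack}\label{reduced}

Let $\mathcal{N}$ be the line bundle on $S\times\B$ that corresponds to
$(\OO_S,1)$ under (\ref{pic}). Tensoring with $\mathcal{N}$ defines a map
$$\gamma:\Pic(S)\times\B\longrightarrow\R\Pic(S),$$
where $\Pic(S)$ is the underived Picard stack. Since $H^1(S,\OO_S)=0$, the
stack $\Pic(S)$ is a disjoint union of copies of $B\mathbb{G}_m$, and the
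tangent complexes of $\R\Pic(S)$ have cohomology only in degrees $-1$ and $1$.
The factor $\Pic(S)$ accounts for the former and the factor $\B$ for the
latter, so $\gamma$ is \'etale. It is the identity on truncations, hence an
equivalence. Let $\prder:\R\Pic(S)\to\B$ be the resulting projection. By
construction, it induces $\kappa$ on $H^1$ of tangent complexes.

\begin{df}
The \emph{reduced derived stack} $\Mred_{g,n}(S;\beta)$ is the fiber over $0$
of $\prder\circ\delta:\R\Mbar_{g,n}(S;\beta)\to\B$.
\end{df}

This is \cite[Def.~4.7]{stv}. It is a derived Deligne-Mumford stack locally of
finite presentation, being a fiber product of such, and its truncation is the
usual stack $\Mbar_{g,n}(S;\beta)$. For a prestable map $f$, let $\Theta_f$ be
the tangent map of $\prder\circ\delta$ at $f$. If $f$ is stable, the tangent
complex $\T^{\mathrm{red}}_f$ of the reduced stack sits in an exact triangle
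\begin{equation}\label{triangle}
\T^{\mathrm{red}}_f\longrightarrow\T_f
\stackrel{\Theta_f}{\longrightarrow}H^2(S,\OO_S)[-1].
\end{equation}
We define the linear form $\lambda_f:H^1(C,f^*T_S)\to\C$ by
\begin{equation}\label{lambda}
\lambda_f(\xi):=H^1(\Theta_f)(\overline{\xi})
=\kappa\big(\det\R f_{\xi*}\OO_{C\times\B}\big).
\end{equation}
The last expression shows that $\lambda_f$ does not depend on the marked
points.

\subsection{The reduced spaces of O-M-P-T}\label{ompt}

For a prestable map $f:C\to S$, let $\sigma_f$ be the composite
$$f^*T_S\longrightarrow f^*\Omega^1_S\stackrel{df}{\longrightarrow}
\Omega^1_C\longrightarrow\omega_C,$$
where the first arrow is $v\mapsto\sigma(v,-)$. If $z$ is a local parameter at
a smooth point $p\in C$, and $u\in T_{f(p)}S$ is the derivative of $f$ with
respect to $z$ at $p$, then
\begin{equation}\label{sigma}
\sigma_f(p)=\sigma(-,u)\otimes dz.
\end{equation}
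The \emph{reduced deformation space} of O-M-P-T is $H^0(\T_f)$. Their
\emph{reduced obstruction space} is the kernel of the linear form
$\overline{\xi}\mapsto\int_C\sigma_f(\xi)$ on $H^1(\T_f)$. That this form is
well defined is known, and will also follow from Proposition \ref{formula}.

\section{The determinant and gluing of curves}\label{gluing}

We now show that $\lambda_f$ is a nonzero multiple of the form of O-M-P-T. In
this section maps are unpointed and prestable, of any genus and any class.

\begin{df}
For $f:C\to S$, we denote by
$$\theta_f\in H^0(C,f^*\Omega^1_S\otimes\omega_C)
=\mathrm{Hom}(f^*T_S,\omega_C)$$
the section Serre dual to $\lambda_f$. It is characterized by
$\lambda_f(\xi)=\int_C\theta_f(\xi)$ for all $\xi$.
\end{df}

By (\ref{ob}) and (\ref{lambda}), $\lambda_f$ vanishes on the image of
$\mathrm{Ext}^1(\Omega^1_C,\OO_C)$. By the naturality of (\ref{serre}), this
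means that
\begin{equation}\label{conormal}
(df\otimes\mathrm{id})(\theta_f)=0
\quad\text{in }H^0(C,\Omega^1_C\otimes\omega_C).
\end{equation}
The sheaf $\Omega^1_C$ has torsion at the nodes, so (\ref{conormal}) says more
than its restriction to the smooth locus. This extra information is what we
exploit in \S\ref{node}.

\subsection{Smooth embedded curves}

When $f$ is the inclusion of a curve $D\subset S$, we write $\lambda_D$,
$\theta_D$ and $\sigma_D$.

\begin{lem}\label{embedded}
If $D\subset S$ is a smooth connected projective curve, then
$\theta_D=c_D\,\sigma_D$ for some constant $c_D\neq0$.
\end{lem}

\begin{pf}
By (\ref{conormal}), $\theta_D$ is a section of the line bundle
$N_D^\vee\otimes\omega_D$, where $N_D$ is the normal bundle. By (\ref{sigma}),
$\sigma_D$ is a nowhere vanishing section of the same bundle. So
$\theta_D=c_D\sigma_D$ for a constant $c_D$, and it remains to show that
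$\lambda_D\neq0$.

Choose a line bundle $\LL$ on $S\times\B$ with $\LL|_S=\OO_S(D)$ and
$\kappa(\LL)=1$. By the triangle $\OO_S(D)[1]\to\LL\to\OO_S(D)$, the
obstruction to lifting the equation of $D$ to a section of $\LL$ lies in
$$H^2(S,\OO_S(D))=H^0(S,\OO_S(-D))^\vee=0.$$
Let $\DD\subset S\times\B$ be the derived zero locus of a lift. The Koszul
triangle $\LL^{-1}\to\OO_{S\times\B}\to\OO_\DD$ and (\ref{mult}) give
$\det\OO_\DD\simeq\LL$.

The fiber of $\DD$ over $0\in\B$ is $D$, so $\DD$ is a square-zero extension
of $D$ by $\OO_D[1]$. Such an extension is given by a class in
$\mathrm{Ext}^1(\Omega^1_D,\OO_D[1])=H^2(D,T_D)$ (\cite[\S7.4.1]{ha}), and
this group is zero. Hence there is a retraction $\DD\to D$. The induced map
$\DD\to D\times\B$ over $\B$ is the identity on the fiber over $0$, so it is
an equivalence. The inclusion $D\times\B\simeq\DD\subset S\times\B$ thus
corresponds to a class $\xi\in H^1(D,T_S|_D)$, and
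$\lambda_D(\xi)=\kappa(\LL)=1$.
\end{pf}

\subsection{Reciprocity at a node}\label{node}

Let $f:C\to S$ and $f':C'\to S$ be prestable maps, and let $p\in C$ and
$p'\in C'$ be smooth points with the same image $s\in S$. Identifying $p$ with
$p'$ in the disjoint union of $C$ and $C'$ gives a prestable curve $Z$, with a
new node $o$, and a map $h:Z\to S$. Extension of forms by zero gives
inclusions $\omega_C\subset\omega_Z$ and $\omega_{C'}\subset\omega_Z$, which
are compatible with the residue maps.

\begin{lem}\label{additive}
For every local section $v$ of $h^*T_S$ we have
$\theta_h(v)=\theta_f(v|_C)+\theta_{f'}(v|_{C'})$.
\end{lem}

\begin{pf}
Let $\xi\in H^1(Z,h^*T_S)$. Pull back the exact sequence
$$0\longrightarrow\OO_Z\longrightarrow\OO_C\oplus\OO_{C'}
\longrightarrow\OO_o\longrightarrow0$$
to $Z\times\B$ and push it forward along $h_\xi$. The result is an exact
triangle of perfect complexes on $S\times\B$. Since $o$ is a point, we have
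$\xi|_o=0$, so the third term is pulled back from $S$ and is killed by
$\kappa\circ\det$. Now (\ref{mult}) and (\ref{lambda}) give
$$\lambda_h(\xi)=\lambda_f(\xi|_C)+\lambda_{f'}(\xi|_{C'})
=\int_Z\big(\theta_f(\xi|_C)+\theta_{f'}(\xi|_{C'})\big).$$
This holds for all $\xi$, and so determines $\theta_h$.
\end{pf}

Choose local parameters $z$ at $p$ and $w$ at $p'$. Let $u,v\in T_sS$ be the
derivatives of $f$ and $f'$ at these points, with respect to $z$ and $w$.
Define covectors $a,b\in(T_sS)^\vee$ by
$$\theta_f(p)=a\otimes dz,\qquad\theta_{f'}(p')=b\otimes dw.$$

\begin{prop}\label{reciprocity}
We have $a(v)+b(u)=0$.
\end{prop}

\begin{pf}
Take local coordinates $y_1,y_2$ on $S$ at $s$. Near $p$ and $p'$, write
$$\theta_f=\sum_i a_i\,dy_i\otimes dz,\qquad
\theta_{f'}=\sum_i b_i\,dy_i\otimes dw.$$
A function on one branch that vanishes at $o$ will be extended by zero to the
other branch. Near $o$, the line bundle $\omega_Z$ is generated by the form
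$e$ equal to $dz/z$ on $C$ and to $-dw/w$ on $C'$. The extensions by zero of
the forms $dz$ and $dw$ are $ze$ and $-we$, so Lemma \ref{additive} reads
$$\theta_h=\sum_i(za_i-wb_i)\,dy_i\otimes e.$$
Equation (\ref{conormal}) for the map $h$ therefore says that
$$\sum_i(za_i-wb_i)\,d(y_i\circ h)=0\quad\text{in }\Omega^1_{Z,o}.$$
Apply the exterior derivative $\Omega^1_Z\to\Lambda^2\Omega^1_Z$ and evaluate
at $o$. Writing $u_i=dy_i(u)$ and $v_i=dy_i(v)$, we get
$$0=\sum_i\big(a_i(p)\,dz-b_i(p')\,dw\big)\wedge(u_i\,dz+v_i\,dw)
=\big(a(v)+b(u)\big)\,dz\wedge dw.$$
The fiber of $\Omega^1_Z$ at $o$ is $\mathfrak{m}_o/\mathfrak{m}_o^2$, which
has basis $dz,dw$. Hence $dz\wedge dw\neq0$, and the result follows.
\end{pf}

\subsection{Arbitrary prestable maps}

\begin{prop}\label{formula}
There is a constant $c\neq0$ such that $\theta_f=c\,\sigma_f$ for every
prestable map $f:C\to S$.
\end{prop}

\begin{pf}
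Let $p\in C$ be a smooth point, and let $D\subset S$ be a smooth connected
projective curve through $s=f(p)$. Apply Proposition \ref{reciprocity} with
$f'$ the inclusion of $D$. Then $v$ spans $T_sD$, and $b=c_D\,\sigma(-,v)$ by
Lemma \ref{embedded} and (\ref{sigma}). Hence
$$a(v)=-b(u)=-c_D\,\sigma(u,v)=c_D\,\sigma(v,u).$$
By (\ref{sigma}) again, this says that
\begin{equation}\label{line}
\theta_f(p)\ \text{ and }\ c_D\,\sigma_f(p)\ \text{ agree on the line }
T_sD\subset T_sS.
\end{equation}

Fix a projective embedding of $S$. Its hyperplane sections are connected. If
two smooth ones $D$ and $D'$ meet transversally at some point, then
(\ref{line}), for $f$ the inclusion of $D'$, gives $c_{D'}=c_D$, because
$\sigma(v,u)\neq0$. By Bertini's theorem, any two smooth hyperplane sections
are met transversally by a third. So they all have the same constant $c$, and
$c\neq0$ by Lemma \ref{embedded}.

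Return to arbitrary $f$ and $p$. The hyperplane sections through $s$ have no
other base point, and their differentials at $s$ fill out $(T_sS)^\vee$. By
Bertini's theorem, two general ones are therefore smooth and have distinct
tangent lines at $s$. These lines span $T_sS$, so (\ref{line}) gives
$\theta_f(p)=c\,\sigma_f(p)$. Thus $\theta_f-c\,\sigma_f$ is a section of a
vector bundle on the reduced curve $C$ that vanishes at every smooth point,
and so it is zero.
\end{pf}

\section{Quasi-smoothness and the comparison of obstruction spaces}
\label{final}

We can now deduce the theorem of Sch\"urg, To\"en and Vezzosi. The pointed and
unpointed cases are proved together.

\begin{thm}\label{main}
Let $\beta\neq0$ be a curve class on $S$, let $g,n\geq0$, and let
$f:(C;x_1,\dots,x_n)\to S$ be any stable map of genus $g$ and class $\beta$.
\begin{enumerate}
\item The map $H^1(\Theta_f):H^1(\T_f)\to H^2(S,\OO_S)$ is surjective, and the
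derived stack $\Mred_{g,n}(S;\beta)$ is quasi-smooth.
\item The map $\T^{\mathrm{red}}_f\to\T_f$ identifies
$H^0(\T^{\mathrm{red}}_f)$ and $H^1(\T^{\mathrm{red}}_f)$ with the reduced
deformation space and the reduced obstruction space of O-M-P-T.
\end{enumerate}
\end{thm}

\begin{pf}
By (\ref{ob}), every element of $H^1(\T_f)$ has the form $\overline{\xi}$ with
$\xi\in H^1(C,f^*T_S)$. By (\ref{lambda}) and Proposition \ref{formula},
applied to the underlying unpointed prestable map,
\begin{equation}\label{compare}
H^1(\Theta_f)(\overline{\xi})=c\int_C\sigma_f(\xi),\qquad c\neq0.
\end{equation}
The complex $\T_f$ has cohomology only in degrees $0$ and $1$. So the triangle
(\ref{triangle}) shows that $H^i(\T^{\mathrm{red}}_f)=0$ for
$i\notin\{0,1,2\}$, that $H^0(\T^{\mathrm{red}}_f)\simeq H^0(\T_f)$, and that
the sequence
$$0\to H^1(\T^{\mathrm{red}}_f)\to H^1(\T_f)
\xrightarrow{H^1(\Theta_f)}H^2(S,\OO_S)\to H^2(\T^{\mathrm{red}}_f)\to0$$
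is exact. Together with (\ref{compare}), this proves the second assertion.

Since $\beta\neq0$, the map $f$ is nonconstant on some component of $C$. We
are in characteristic zero, so its derivative is nonzero at some smooth point,
and $\sigma_f\neq0$ by (\ref{sigma}). By Serre duality and (\ref{compare}),
$H^1(\Theta_f)$ is nonzero, hence surjective. It follows that
$\T^{\mathrm{red}}_f$ has cohomology only in degrees $0$ and $1$. The
cotangent complex of $\Mred_{g,n}(S;\beta)$ is perfect, so its amplitude can
be read off at complex points. It is therefore of amplitude $[-1,0]$, which is
quasi-smoothness.
\end{pf}

\begin{cor}
Let $\beta\neq0$, and let $j$ be the inclusion of $\Mbar_{g,n}(S;\beta)$ into
$\Mred_{g,n}(S;\beta)$. Then
$$j^*\mathbb{L}_{\Mred_{g,n}(S;\beta)}\longrightarrow
\mathbb{L}_{\Mbar_{g,n}(S;\beta)}$$
is a perfect obstruction theory in the sense of \emph{\cite{bf}}, with values
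in the full cotangent complex. Its deformation and obstruction spaces are the
reduced ones of O-M-P-T.
\end{cor}

\begin{pf}
By Theorem \ref{main}, we only need to check that the map is bijective on
$H^0$ and surjective on $H^{-1}$. \'Etale locally its cone is
$\mathbb{L}_{H^0(A)/A}$, for a nonpositively graded commutative dg-algebra
$A$. A model for $H^0(A)$ is obtained from $A$ by freely adjoining generators
of degrees $\leq-2$, so this cone has cohomology only in degrees $\leq-2$.
\end{pf}

\begin{rmk}\emph{We have not computed the constant $c$ in (\ref{compare}). It
is independent of $f$, $g$, $n$ and $\beta$, and Theorem \ref{main}, which
concerns only the kernel and the image of $H^1(\Theta_f)$, does not depend on
its value.}
\end{rmk}

\begin{thebibliography}{HAG-II}

\bibitem[Be-Fa]{bf} K. Behrend, B. Fantechi, \emph{The intrinsic normal cone},
Invent. Math. 128 (1997), 45--88.

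\bibitem[Bu-Fl]{bufl} R.-O. Buchweitz, H. Flenner, \emph{A semiregularity map
for modules and applications to deformations}, Compositio Math. 137 (2003),
135--210.

\bibitem[CF-K]{cfk} I. Ciocan-Fontanine, M. Kapranov, \emph{Derived Hilbert
schemes}, J. Amer. Math. Soc. 15 (2002), 787--815.

\bibitem[G-H-S]{ghs} T. Graber, J. Harris, J. Starr, \emph{Families of
rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[HAG-II]{hagII} B. To\"en, G. Vezzosi, \emph{Homotopical algebraic
geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. 193
(2008), no. 902.

\bibitem[He]{hel} A. Heleodoro, \emph{Determinant map for the prestack of Tate
objects}, Selecta Math. (N.S.) 26 (2020); arXiv:1907.00384.

\bibitem[Ki-Li]{kl} Y.-H. Kiem, J. Li, \emph{Localizing virtual cycles by
cosections}, J. Amer. Math. Soc. 26 (2013), 1025--1050.

\bibitem[Ko-Th]{kt} M. Kool, R. P. Thomas, \emph{Reduced classes and curve
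counting on surfaces I: theory}, Algebr. Geom. 1 (2014), 334--383.

\bibitem[Lu]{ha} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[M-P]{mp} D. Maulik, R. Pandharipande, \emph{Gromov-Witten theory and
Noether-Lefschetz theory}, in \emph{A celebration of algebraic geometry}, Clay
Math. Proc. 18 (2013), 469--507.

\bibitem[M-P-T]{mpt} D. Maulik, R. Pandharipande, R. P. Thomas, \emph{Curves
on $K3$ surfaces and modular forms}, J. Topol. 3 (2010), 937--996.

\bibitem[O-P]{op} A. Okounkov, R. Pandharipande, \emph{Quantum cohomology of
the Hilbert scheme of points in the plane}, Invent. Math. 179 (2010),
523--557.

\bibitem[Pr]{pr} J. P. Pridham, \emph{Semiregularity as a consequence of
Goodwillie's theorem}, arXiv:1208.3111.

\bibitem[Re-Sw]{rs} F. Rezaee, M. Swaminathan, \emph{An obstruction to
smoothing stable maps}, arXiv:2407.01845.

\bibitem[S-T-V]{stv} T. Sch\"urg, B. To\"en, G. Vezzosi, \emph{Derived
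algebraic geometry, determinants of perfect complexes, and applications to
obstruction theories for maps and complexes}, J. Reine Angew. Math. 702
(2015), 1--40; arXiv:1102.1150. Our numbering and comments refer to the
preprint version dated June 2011.

\bibitem[To]{seattle} B. To\"en, \emph{Higher and derived stacks: a global
overview}, in \emph{Algebraic geometry, Seattle 2005}, Proc. Sympos. Pure
Math. 80, Part 1 (2009), 435--487.

\bibitem[Zi]{zin} A. Zinger, \emph{A sharp compactness theorem for genus-one
pseudo-holomorphic maps}, Geom. Topol. 13 (2009), 2427--2522.

\end{thebibliography}

\end{document}
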